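\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\setlength{\baselineskip}{19pt}
\title{{\large\bf Hawking radiation from Quasinormal modes with a cutoff}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\thispagestyle{empty}

\begin{abstract}
The quasinormal mode expansion of the counting rate outside a black
hole has been found to give zero when the late time limit is taken
before the short distance cutoff is removed. We prove that this order
of limits gives exactly the Hawking rate if the cutoff preserves the
commutation relations by replacing the discarded modes with local
vacuum. On Schwarzschild--de Sitter spacetime, the two-point function
with cutoff $\Lambda$ relaxes from any initial state to a finite sum
over damped modes. This sum is within $O(\Lambda^{-1+\epsilon})$ of the
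Unruh two-point function, uniformly over all multipoles. The
frequencies of the modes converge to the quasinormal frequencies faster
than any power of $1/\Lambda$, while individual terms of the sum
diverge with an exponent which we determine. The Schwarzschild rate and
frequencies are recovered as the cosmological constant tends to zero.
\end{abstract}

In loop quantum gravity the area of a horizon has a discrete spectrum,
whose scale is set by the Immirzi parameter \cite{Immirzi}. Following
an observation of Hod \cite{Hod}, Dreyer \cite{Dreyer} proposed to read
this parameter from the highly damped quasinormal frequencies of a
black hole. The proposal rests on Bohr's correspondence principle, and
it raises the question whether quasinormal modes have a place in the
quantum theory itself.

Yoon \cite{Yoon} examined this question in the derivation of Hawking
radiation \cite{Hawking} due to Fredenhagen and Haag \cite{FH}. When
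their counting rate at time $T$ is expanded in quasinormal modes, every
term diverges at the horizon. Yoon cut off the integral near the
horizon, let $T\to\infty$, and then removed the cutoff. The result is
zero, and he concluded that quasinormal modes cannot account for the
radiation.

Later work has sharpened the derivation without a cutoff. The Unruh
state \cite{Unruh} has been constructed rigorously
\cite{DMP,HWZ,Klein}, and the late time approach to it has been studied
in \cite{Drouot,GMS,GZAF}, where quasinormal modes appear at most as
transients. These results rely on the initial state at arbitrarily
short distances, and it has been argued that a cutoff turns the
radiation off after a time logarithmic in the cutoff \cite{HKS}. On the
other hand, Jacobson \cite{Jacobson} obtained the radiation by
postulating that outgoing modes are in their ground state at the cutoff
scale. The closest work to ours is that of Parentani and collaborators
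\cite{ABP,RP}, who realized such a condition by dissipation into an
environment and recovered the Hawking spectrum in $1+1$ dimensional
models. That damped modes must be quantized together with their noise
is also familiar in optics \cite{Petermann,Franke}.

We take the physical idea of vacuum noise from these papers. What we
add is a proof in four dimensions, with backscattering and trapping,
for infinite time and with an error bound, and the identification of
the damped modes with quasinormal modes. To our knowledge neither has
been given before. For the identification we use the description of
quasinormal frequencies as eigenvalues on Sobolev spaces
\cite{Vasy,Warnick}, and a stability method developed for resonances
of chaotic systems \cite{KL,DZ}.

The Green function of a Schwarzschild black hole has a branch cut,
which is left out of the mode sum in \cite{Yoon}. We remove it with a
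cosmological constant $3H^2$, and let $H\to0$ at the end. The metric is
\be
-F\,d\bar t^{\,2}+\frac{dr^2}{F}+r^2d\Omega^2,\qquad
F=1-\frac{r_0}{r}-H^2r^2,\qquad 0<27r_0^2H^2<4 .
\ee
It has horizons $r_b<r_c$ with surface gravities $\kappa_b,\kappa_c$,
and we put $\kappa=\min(\kappa_b,\kappa_c)$. The field is massless and
conformally coupled, $(\Box-2H^2)\phi=0$. We use real spherical
harmonics and the tortoise coordinate $r^*$ which vanishes at
$r=3r_0/2$. For $\phi=\sum\psi_{lm}Y_{lm}/r$ the equation is
\be
(\partial_{\bar t}^2-\partial_{r^*}^2+V_l)\psi_{lm}=0,\qquad
V_l=F\Big(\frac{l(l+1)}{r^2}+\frac{r_0}{r^3}\Big).
\ee
Let $G_\pm(z,r^*)$ solve $G''=(z^2+V_l)G$ with
$G_\pm\sim e^{\mp zr^*}$ as $r^*\to\pm\infty$, continued analytically
from $\re z>0$, and let $\delta(z)=G_+G_-'-G_+'G_-$.

A detector is a smeared field
$Q=\sum\int\psi_{lm}h_{lm}\,d\bar t\,dr^*$, where $h=\sum h_{lm}Y_{lm}$
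is a smooth complex function with compact support. Its time translate
is $Q_T$, and the counting rate is $\langle Q_T^*Q_T\rangle$. The
Hawking value of this rate is
\be\label{rate}
\mathcal N_H=\frac1\pi\sum_{l,m}\sum_{j=b,c}\int_{-\infty}^{\infty}
\frac{\omega\,|\tilde g_j(\omega)|^2}{1-e^{-2\pi\omega/\kappa_j}}\,d\omega ,
\ee
where, with $\tilde h_{lm}=\int e^{i\omega\bar t}h_{lm}\,d\bar t$ and
$z=i\omega$,
\be\label{gj}
\tilde g_b=\frac1{\delta}\int G_+\tilde h_{lm}\,dr^*,\qquad
\tilde g_c=\frac1{\delta}\int G_-\tilde h_{lm}\,dr^* .
\ee
For $H=0$ the thermal factor with $j=c$ is replaced by the step
function of $\omega$. This defines $\mathcal N_0$, the Schwarzschild
rate of \cite{FH} with no incoming radiation.

Choose a time $t=\bar t+(\mbox{function of }r)$ whose level sets are
spacelike and cross both future horizons. Let $\Sigma$ be the part
$r_1<r<r_2$ of a level set to the past of the detector, with $r_1$
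slightly below $r_b$ and $r_2$ slightly above $r_c$. For given $(l,m)$,
a quasinormal frequency $z_q$ is a number for which there is a nonzero
solution $e^{z_qt}\psi(r)$ that is smooth across both horizons. Its
multiplicity is the dimension of the space of such solutions when
$\psi$ may also be polynomial in $t$. Off the half line $(-\infty,0]$
the $z_q$ are the zeros of $\delta$.

Embed a neighborhood of $\overline\Sigma$ isometrically in a spherically
symmetric $S^1\times S^2$, and let $P=(r_0^{-2}-\Delta)^{1/2}$ on this
closed manifold. For complex Cauchy data $f=(f^0,f^1)$, consisting of a
value and a normal derivative, define
\be
a_\pm=\frac{P^{1/2}f^0\pm iP^{-1/2}f^1}{\sqrt2},\qquad
\|f\|_s^2=\|P^sa_+\|^2+\|P^sa_-\|^2 ,
\ee
with $L^2$ norms on the right. Let $K^s$ be the space of data with
finite $\|f\|_s$ and support in $\overline\Sigma$. The canonical field
$\Phi(f)=\int(\phi f^1-\pi f^0)$ obeys
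\be\label{ccr}
[\Phi(f)^*,\Phi(f)]=i\int(\overline{f^0}f^1-\overline{f^1}f^0)
=\|a_+\|^2-\|a_-\|^2 .
\ee
The local vacuum is the Fock state in which
$\langle\Phi(f)^*\Phi(f)\rangle$ equals $W_0(f)=\|a_+\|^2$. It depends
only on the spatial metric, and $W_0(f)+W_0(\bar f)=\|f\|_0^2$. We use
one letter for a quadratic form and its sesquilinear form.

Let $S(T)$ evolve data backward by a time $T\ge0$. Since $r$ is a time
function beyond the horizons, $S(T)$ acts on each $K^s$, and for $T>0$
its range is supported in a compact subset of $\Sigma$. Without a
cutoff, the field at time $T$ is $\Phi_T(f)=\Phi_0(S(T)f)$, and
$Q_T=\Phi_T(f_Q)$. Here $f_Q$ are the data of the solution obtained by
applying the commutator function to $h$.

We now introduce the cutoff. Fix any time step $\tau>0$ and write
$S=S(\tau)$. Let $\theta$ be smooth with $0\le\theta\le1$, equal to 1
on $[0,1/2]$ and to 0 on $[1,\infty)$. Put
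$\Theta=\theta(P/\Lambda)$ and $\tilde\Theta=(1-\Theta^2)^{1/2}$. Let
$\chi,\tilde\chi$ be smooth real radial functions with
$\chi^2+\tilde\chi^2=1$, where $\chi$ is supported in $\Sigma$ and
equals 1 near the support of the range of $S$. One step of the
evolution is
\be\label{step}
\Phi_{(n+1)\tau}(f)=\Phi_{n\tau}(S_\Lambda f)
+\Xi_n(\tilde\Theta Sf)+\Xi_n'(\tilde\chi\Theta Sf),
\qquad S_\Lambda=\chi\Theta S ,
\ee
where the $\Xi_n,\Xi_n'$ are independent canonical fields in the local
vacuum. The three operators $R=\chi\Theta$, $\tilde\Theta$,
$\tilde\chi\Theta$ satisfy $\sum R^*R=1$, so eq.(\ref{step}) preserves
eq.(\ref{ccr}) exactly. Iterating it gives
\be\label{iter}
\langle\Phi_{n\tau}(f)^*\Phi_{n\tau}(f)\rangle
=W_{\rm in}(S_\Lambda^nf)+\sum_{i<n}Y(S_\Lambda^if),
\ee
where $W_{\rm in}$ is the initial two-point function and
\be
Y(f)=W_0(\tilde\Theta Sf)+W_0(\tilde\chi\Theta Sf).
\ee
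The first term of eq.(\ref{iter}) is the analogue of the quantity
computed in \cite{Yoon}. The operator $S_\Lambda$ has finite rank, so
it has finitely many eigenvalues $\zeta$, including 0, and every $f$ is
a finite sum of generalized eigenvectors $f_\zeta$. By
eq.(\ref{step}), the amplitude of an eigenvector is a damped oscillator
driven by vacuum noise.

\medskip
\noindent{\bf Theorem.} {\it Let $\Lambda$ be sufficiently large.

{\rm(a)} All eigenvalues of $S_\Lambda$ satisfy $|\zeta|<1$. For every
initial state with a finite two-point function, Hadamard or not, the
first term of eq.(\ref{iter}) tends to zero, and the whole expression
tends to
\be\label{sum}
W_\Lambda(f)=\sum_{n\ge0}Y(S_\Lambda^nf)
=\sum_{\zeta,\zeta'}\frac{Y(f_\zeta,f_{\zeta'})}{1-\bar\zeta\zeta'} .
\ee
The last form is for diagonalizable $S_\Lambda$. Jordan blocks add
finitely many terms with derivatives of $(1-\bar\zeta\zeta')^{-1}$.

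{\rm(b)} Let $W_U$ be the two-point function of the Unruh state, for
which $W_U(f_Q)=\mathcal N_H$. For every $\epsilon>0$ and all
$f\in K^0$,
\be\label{main}
|W_\Lambda(f)-W_U(f)|\le C_\epsilon\,\Lambda^{-1+\epsilon}\|f\|_0^2 .
\ee

{\rm(c)} Fix $(l,m)$ and a number $\lambda>0$ different from all
$|e^{z_q\tau}|$. In this multipole, the eigenvalues of $S_\Lambda$ of
modulus greater than $\lambda$ correspond one to one, with
multiplicities, to the numbers $e^{z_q\tau}$ of modulus greater than
$\lambda$. The differences are $O(\Lambda^{-N})$ for every $N$.

{\rm(d)} Suppose that $z_q$ is not real, that $e^{z_q\tau}$ has
multiplicity one in its multipole, and that $Q$ does not vanish on this
mode. The corresponding diagonal term of $W_\Lambda(f_Q)$ equals
$\Lambda^{2|\re z_q|/\kappa+o(1)}$.

{\rm(e)} As $H\to0$, the $z_q$ converge to the Schwarzschild
quasinormal frequencies, locally in $\mathbb C\setminus(-\infty,0]$.
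For every detector,
\be\label{triple}
\lim_{H\to0}\;\lim_{\Lambda\to\infty}\;\lim_{n\to\infty}
\langle Q_{n\tau}^*Q_{n\tau}\rangle=\mathcal N_0 .
\ee}

\medskip
In the proof, constants may depend on the geometry, on
$\tau,\theta,\chi$ and on Sobolev indices, but not on $\Lambda$, $n$ or
$f$. We use two standard facts about $\Theta$ \cite{Taylor,Zworski}. It
is a bounded family of pseudodifferential operators of order 0, and
between disjoint closed sets its kernel is $O(\Lambda^{-N})$, with all
derivatives, for every $N$.

We first need two estimates on the evolution without a cutoff. The
first says that the local vacuum is stationary to leading order. The
form $B(f)=W_0(Sf)-W_0(f)$ satisfies, for all real $s$,
\be\label{B}
|B(f,g)|\le C\|f\|_{-s}\|g\|_{s-1}.
\ee
To see this, extend the lapse $\alpha>0$ and the shift $\beta$ to the
closed manifold. The wave equation takes the form
\be
\partial_ta_\pm=-iA_\pm a_\pm+C_\pm a_\mp .
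\ee
Here $C_\pm$ have order 0, and $A_\pm$ have principal symbols
$-\beta\cdot\xi\pm\alpha|\xi|$. The $A_\pm$ are symmetric because
eq.(\ref{ccr}) is conserved, so
$\partial_t\|a_+\|^2=2\re\langle a_+,C_+a_-\rangle$. Let $E$ be an
operator of order $-1$ whose principal symbol is that of $C_+$ divided
by $2i\alpha|\xi|$. Then $i(A_+E-EA_-)-C_+$ has order $-1$. Hence the
time derivative of $\|a_+\|^2-2\re\langle a_+,Ea_-\rangle$ is a form of
order $-1$. Integration over one time step gives eq.(\ref{B}).

The second estimate is decay with an arbitrarily small loss of
regularity. For $0\le a<s$ there is $c>0$ such that
\be\label{decay}
\|S^nf\|_0\le C\|f\|_0,\qquad
\|S^nf\|_{-s}\le Ce^{-cn}\|f\|_{-a}.
\ee
We start from Theorem 1.6 of Petersen and Vasy \cite{PV}, which extends
\cite{Vasy}. It applies to $\Box$ plus a constant on any subextremal
Kerr--de Sitter spacetime, continued slightly beyond the horizons. It
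gives a number $d$ such that, for small $c>0$ and all large $k$, the
forward solution with a source in $e^{-ct}H^{k+d}$ is an element of
$e^{-ct}H^k$ plus a sum over the finitely many generalized quasinormal
modes with $\re z_q>-c$.

In our case there is no mode with $\re z\ge0$. For $\re z>0$ it would
be an $L^2$ eigenfunction of the positive operator
$-\partial_{r^*}^2+V_l$ with eigenvalue $-z^2$. For imaginary $z\ne0$
the constant $\mathrm{Im}\,\bar\psi\psi'$ would have opposite signs at
the two ends. For $z=0$ we would have
$\int(|\psi'|^2+V_l|\psi|^2)dr^*=0$. So the sum is absent for small
$c$. We apply the result to a solution multiplied by a cutoff in time
and restrict to the slices. This shows that the forward evolution of
Cauchy data on $\Sigma$ decays exponentially, with a loss $d$ that may
be larger but is independent of $k$. The operator $S$ is the transpose
of this evolution under the symplectic form. Therefore, for large $k$,
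\be\label{lossy}
\|S^nf\|_{-k-d}\le Ce^{-cn}\|f\|_{-k}.
\ee
Let $M_n=\max_{i\le n}\|S^if\|_0$. We use eq.(\ref{B}) for $f$ and
$\bar f$, and interpolate $\|\cdot\|_{-1/2}$ between $\|\cdot\|_0$ and
$\|\cdot\|_{-k-d}$. With $\mu=1/(k+d)$ this gives
\be
M_n^2\le\|f\|_0^2+C\sum_{i<n}\|S^if\|_{-1/2}^2
\le\|f\|_0^2+CM_n^{2-\mu}\|f\|_0^{\mu},
\ee
and the first bound in eq.(\ref{decay}) follows. For the second we may
assume $a>0$. The $K^s$ form a complex interpolation scale
\cite{Triebel}. Interpolating between the first bound and
eq.(\ref{lossy}) gives exponential decay from $K^{-a}$ to
$K^{-a(1+d/k)}$, and we take $k$ large.

It follows that the limit
\be\label{WU}
W_U(f)=\lim_{n\to\infty}W_0(S^nf)=W_0(f)+\sum_{n\ge0}B(S^nf)
\ee
exists, and that
\be\label{WU0}
|W_U(f)-W_0(f)|\le C\|f\|_{-1/4}^2 .
\ee

Next we check that eq.(\ref{WU}) is the Unruh two-point function. This
is the argument of \cite{FH}, in variables that we will need again for
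(c). Since $W_U$ is bounded and rotation invariant, we may fix $(l,m)$.
With $u=\bar t-r^*$ and $v=\bar t+r^*$, the Kruskal coordinates
$U_b=e^{-\kappa_bu}$ and $U_c=e^{-\kappa_cv}$ have the form
$U_j=e^{-\kappa_jt}y_j(r)$. Each $y_j$ extends to a smooth coordinate
near $[r_1,r_2]$ and vanishes at $r_j$. Define $w_b,w_c$ by
$d\psi=\sum_jw_j(dy_j-\kappa_jy_j\,dt)$. The wave equation becomes
\be\label{transport}
\partial_tw_j+\kappa_j\partial_{y_j}(y_jw_j)=p_j\psi
\ee
with smooth functions $p_j(r)$. We regard $w_j$ as a compactly
supported distribution on the $y_j$ line, and write
$\hat w_j(\xi)=\int e^{-i\xi y}w_j\,dy$. Because $\psi$ has compact
support, it is determined by $d\psi$, and
\be
|f|_s^2=\sum_j\int(1+\xi^2)^{s-1/2}|\hat w_j|^2d\xi
\ee
is an equivalent norm on this multipole of $K^s$. Let $w_j(T)$ and
$\psi(T)$ belong to $S(T)f$. Then eq.(\ref{transport}) gives
\be\label{duh}
w_j(T)=D_j(T)w_j(0)-\int_0^TD_j(T-T')\,p_j\psi(T')\,dT',
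\ee
where the dilation $D_j(T)$ sends $\hat w(\xi)$ to
$\hat w(e^{-\kappa_jT}\xi)$. The source is one order smoother than
$w_j$, that is, $\|p_j\psi\|_{H^{s-1/2}}\le C\|f\|_{s-1}$.

If $x$ is proper distance on $\Sigma$, then up to lower order terms
$w_b\,dy_b$ and $w_c\,dy_c$ are $\frac r2(\partial_xf^0\mp f^1)dx$. The
coordinate $y_b$ increases with $x$ and $y_c$ decreases. Comparing
principal symbols, we find
\be\label{chiral}
W_0(f)=\frac1\pi\sum_j\int_0^\infty
\frac{|\hat w_j|^2\,d\xi}{\sqrt{1+\xi^2}}+O(\|f\|_{-1/2}^2).
\ee
For $T\ge0$, $D_j(-T)$ is a contraction of $H^{-1/2}(\mathbb R)$, and
by eq.(\ref{decay}) the source in eq.(\ref{duh}) decays exponentially
in this space. Hence $w_j^\infty=\lim D_j(-T)w_j(T)$ exists, and
$w_j(T)-D_j(T)w_j^\infty\to0$ in $H^{-1/2}$. We insert this in
eq.(\ref{chiral}) and rescale $\xi$. Monotone convergence gives
\be\label{kruskal}
W_U(f)=\frac1\pi\sum_j\int_0^\infty|\hat w_j^\infty|^2\,\frac{d\xi}{\xi}.
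\ee
Now $D_j(-T)w_j(T)$ is $\partial\psi/\partial U_j$ on the slice a time
$T$ before $\Sigma$, so $w_j^\infty$ is this derivative on the past
horizon. Thus eq.(\ref{kruskal}) is the Kruskal vacuum on the two past
horizons, which is the definition of the Unruh state.

For $f=f_Q$, the value of $\psi$ on a past horizon is a smooth function
$g_j$ of $u$ or $v$, supported in $U_j>0$. It vanishes for large
positive argument, and it decays exponentially for large negative
argument by the time reverse of the decay result above. The Green
function $G_-(r^*_<)G_+(r^*_>)/\delta$ shows that its Fourier transform
is eq.(\ref{gj}), up to sign. So $\psi$ is a superposition of powers
$U_j^{i\omega/\kappa_j}$. For real $b$ and $\xi>0$,
\be
\Big|\int_0^\infty U^{ib}e^{-i(\xi-i0)U}dU\Big|^2
=\frac{2\pi b}{1-e^{-2\pi b}}\,\frac1{\xi^2},
\ee
and Plancherel's theorem in $\log\xi$ turns eq.(\ref{kruskal}) into
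eq.(\ref{rate}).

We can now prove (a) and (b), for all multipoles at once. The
difficulty is that the cutoff is not a small perturbation in $K^0$,
since every backward solution is eventually blueshifted past $\Lambda$
and removed. We show that the total amount removed is bounded, and that
it has little effect at long distances. Put
\be
f_n=S_\Lambda^nf,\qquad d_n=f_n-S^nf,\qquad
X_n^2=\sum_{i<n}\|\tilde\Theta Sf_i\|_0^2 .
\ee
Since $\Theta$ commutes with $P$, we have
$W_0(g)=W_0(\Theta g)+W_0(\tilde\Theta g)$. Therefore
\be
Y(f_i)+W_0(f_{i+1})=W_0(f_i)+B(f_i)+e_i ,
\ee
where $e_i=W_0(\chi\Theta Sf_i)+W_0(\tilde\chi\Theta Sf_i)
-W_0(\Theta Sf_i)$. Both $1-\chi$ and $\tilde\chi$ vanish near the
support of $Sf_i$, so $|e_i|\le C\Lambda^{-1}\|f_i\|_{-1/2}^2$. Summing
over $i$,
\be\label{balance}
\sum_{i<n}Y(f_i)+W_0(f_n)=W_0(f)+\sum_{i<n}\big(B(f_i)+e_i\big).
\ee
Adding the same identity for $\bar f$, and using eq.(\ref{B}), we get
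\be\label{X}
X_n^2\le\|f\|_0^2+C\sum_{i<n}\|f_i\|_{-1/2}^2 .
\ee
On the other hand $\chi S=S$, so
\be
d_n=-\sum_{i<n}S^{n-1-i}\chi(1-\Theta)Sf_i .
\ee
The function $1-\theta$ vanishes on $[0,1/2]$ and is at most
$(1-\theta^2)^{1/2}$. Hence
$\|\chi(1-\Theta)g\|_{-a}\le C\Lambda^{-a}\|\tilde\Theta g\|_0$ for
$a\ge0$. By eq.(\ref{decay}) and Young's inequality for convolutions,
\be\label{d}
\sum_{i\le n}\|d_i\|_{-s}^2\le C\Lambda^{-2a}X_n^2,\qquad 0\le a<s .
\ee
Take $s=1/2$ and $a=1/4$, and insert $f_i=S^if+d_i$ in eq.(\ref{X}).
The result is
\be
X_n^2\le C\|f\|_0^2+C\Lambda^{-1/2}X_n^2 .
\ee
For large $\Lambda$ we conclude that $X_n\le C\|f\|_0$ for all $n$.
Then eq.(\ref{d}) gives $\sum_n\|f_n\|_{-s}^2\le C\|f\|_0^2$ for every
$s>0$.

This excludes eigenvalues with $|\zeta|\ge1$. For $n\ge1$ the $f_n$ lie
in a fixed finite dimensional space of smooth data, so they tend to
zero exponentially, and so do $W_{\rm in}(f_n)$ and $W_0(f_n)$. Summing
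the geometric series in eq.(\ref{iter}) proves (a).

For (b), let $n\to\infty$ in eq.(\ref{balance}) and subtract
eq.(\ref{WU}). By eq.(\ref{B}), for $0<\epsilon<1$,
\begin{eqnarray}
|W_\Lambda(f)-W_U(f)|&\le&
C\sum_n\|d_n\|_{-1+\epsilon/2}
\big(\|f_n\|_{-\epsilon/2}+\|S^nf\|_{-\epsilon/2}\big)\nonumber\\
&&+\;C\Lambda^{-1}\|f\|_0^2 .
\end{eqnarray}
The Schwarz inequality and eq.(\ref{d}) with $s=1-\epsilon/2$ and
$a=1-\epsilon$ give eq.(\ref{main}).\footnote{The proofs of
eq.(\ref{sum}) and eq.(\ref{main}) use spherical symmetry only to
exclude modes with $\re z\ge0$. They therefore hold on every
subextremal Kerr--de Sitter spacetime without such modes, with $W_U$
defined by eq.(\ref{WU}).}

We turn to the quasinormal modes, and fix $(l,m)$ again. For $s>0$ a
change of variable in $\xi$ gives
\be
\|D_j(\tau)w\|_{H^{-s-1/2}}\le e^{-s\kappa_j\tau}\|w\|_{H^{-s-1/2}}
+C\|w\|_{H^{-s-3/2}} .
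\ee
By eq.(\ref{duh}), the inequality
\be\label{LY}
|Sf|_{-s}\le e^{-s\kappa\tau}|f|_{-s}+C|f|_{-s-1}
\ee
follows. It also holds for $S_\Lambda$, uniformly in $\Lambda$. Indeed
$|g|_{-s}=\|Jg\|+O(|g|_{-s-1})$ for a fixed matrix $J$ of
pseudodifferential operators. The scalar operator $\chi\Theta$ is a
contraction of $L^2$, and its commutator with $J$ is uniformly one
order lower than $J$. So
$|\chi\Theta g|_{-s}\le|g|_{-s}+C|g|_{-s-1}$. In addition, $S_\Lambda$
is uniformly bounded on every $K^s$, and
\be\label{close}
\|(S_\Lambda-S)f\|_{-s}\le C\Lambda^{s_0-s}\|f\|_{-s_0},\qquad s\ge s_0 .
\ee

We use the following theorem of Hennion \cite{Hennion} and of Keller
and Liverani \cite{KL}. Let a Banach space be compactly embedded in a
weaker one. Let a family of operators be uniformly bounded in the weak
norm, satisfy an inequality of the form of eq.(\ref{LY}) with a common
leading coefficient $\lambda_0<1$ and a common $C$, and converge as
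operators from the strong to the weak norm. Then their spectra in
$|\zeta|>\lambda_0$ consist of isolated eigenvalues of finite
multiplicity. On compact parts of this region which avoid the spectrum
of the limit, the resolvents are eventually uniformly bounded in the
strong norm. The spectral projections for small circles around the
eigenvalues of the limit eventually have the same ranks as those of the
limit. We apply this to $K^{-s}\subset K^{-s-1}$, with $s$ so large
that $e^{-s\kappa\tau}<\lambda$.

The eigenvalues of $S$ found in this way are the $e^{z_q\tau}$. Indeed
its spectral projections do not change when $s$ increases, since the
spaces are densely embedded and the resolvents agree for large
$|\zeta|$. So the generalized eigenvectors of its transpose, the
forward evolution, are smooth. They span finite dimensional spaces
which are invariant under all time translations, and hence they are
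sums of generalized quasinormal modes. Conversely, each such mode is a
generalized eigenvector of the transpose.

Let $\Pi$ and $\Pi_\Lambda$ be the projections of $S$ and $S_\Lambda$
for a small circle around $e^{z_q\tau}$, and let
$s_0>|\re z_q|/\kappa$. By eq.(\ref{close}),
\be\label{proj}
\Pi_\Lambda-\Pi=\frac1{2\pi i}\oint
(\zeta-S_\Lambda)^{-1}(S_\Lambda-S)(\zeta-S)^{-1}d\zeta
=O(\Lambda^{s_0-s})
\ee
as an operator from $K^{-s_0}$ to $K^{-s}$, for every $s\ge s_0$. The
same holds for $S_\Lambda\Pi_\Lambda-S\Pi$. Thus $\Pi_\Lambda$ maps the
range of $\Pi$ isomorphically onto its own range, and in corresponding
bases the matrices of $S_\Lambda$ and $S$ differ by $O(\Lambda^{-N})$
for every $N$. This proves (c).

For (d), put $\nu=|\re z_q|/\kappa$, $\varphi=\Pi f_Q$ and
$\varphi_\Lambda=\Pi_\Lambda f_Q$. The term in question is
$W_\Lambda(\varphi_\Lambda)$. By assumption $\varphi\ne0$, and it is
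the data of a distributional solution $e^{-z_qt}\psi(r)$. This solution
vanishes near the ends of $\Sigma$, and so it vanishes beyond both
horizons. At $r_j$ the radial equation has the exponents 0 and
$z_q/\kappa_j$. Since the second is not real, a distributional solution
supported in $y_j\ge0$ is $(y_j)_+^{z_q/\kappa_j}$ times a smooth
function, which is nonzero at $r_j$ unless the solution
vanishes.\footnote{At $r_b$ this is the behavior $e^{2z_qr^*}$ which
causes the divergence in \cite{Yoon}.} The singularity at $r_j$
therefore contributes a term of size $|\xi|^{|\re z_q|/\kappa_j}$ to
$\hat w_j$ on both half lines. By the symbol computation in
eq.(\ref{chiral}),
\be
W_0\big(\theta(P/L)\varphi\big)\ge cL^{2\nu}\qquad\mbox{for large }L .
\ee
Take $L=\Lambda^{1-\epsilon}$ and $s_0=\nu+\epsilon$. By
eq.(\ref{proj}),
$\|\theta(P/L)(\varphi_\Lambda-\varphi)\|_0\le C\Lambda^{s_0-\epsilon s}$,
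which tends to zero if $s$ is large. Hence
$W_0(\varphi_\Lambda)\ge c\Lambda^{2\nu(1-\epsilon)}$.

For the upper bound, $\varphi_\Lambda$ is bounded in $K^{-s_0}$ and is
a bounded multiple of $\chi\Theta S\varphi_\Lambda$. So
$\|\varphi_\Lambda\|_0\le C\Lambda^{s_0}$ and
$\|\varphi_\Lambda\|_{-1/4}\le C(1+\Lambda^{s_0-1/4})$. By
eq.(\ref{main}) and eq.(\ref{WU0}),
\be
W_\Lambda(\varphi_\Lambda)=W_0(\varphi_\Lambda)+O(1+\Lambda^{2s_0-1/2}).
\ee
Since $\epsilon$ is arbitrarily small, (d) follows.

Finally we let $H\to0$. The convergence of the frequencies is a
confluence argument of standard type, and it has been studied
numerically in \cite{ZM}. For $z\notin(-\infty,0]$, the solution $G_-$
is given by a Frobenius series at $r_b$ which depends continuously on
$H$. To treat $G_+$, put $\rho=1/r$. Then
\be
\frac{d\rho}{dr^*}=-\frac F{r^2}=-(\rho-\rho_1)(\rho+\rho_2)\,\eta,
\qquad \eta=r_0\Big(\frac1{r_b}-\rho\Big),
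\ee
where $\rho_1,\rho_2>0$ tend to zero with $H$. The substitution
$\rho=\rho_1+(\rho_1+\rho_2)/(e^{(\rho_1+\rho_2)x}-1)$ gives
$dx/dr^*=\eta$. For $\re x>0$ we have
\be
|\rho-\rho_1|\le\frac1{\re x},\qquad
|(\rho-\rho_1)(\rho+\rho_2)|\le\frac1{(\re x)^2}.
\ee
Given $\vartheta<\pi/2$, it follows that
$|\eta-1|\le\frac12\cos\vartheta$ for large $\re x$ and small $H$. So
for large $R$ the function $x(r^*)$ continues to the sector
$|\arg(r^*-R)|\le\vartheta$, with
$\re x\ge x(R)+\frac12|r^*-R|\cos\vartheta$. In this sector $V_l$
converges pointwise, and $|V_l|\le C|r^*|^{-2}$ uniformly in $H$.

Along a ray on which $\re z(r^*-R)>0$, the function $G=e^{zr^*}G_+$
solves the Volterra equation
\be
G(r^*)=1+\int_{r^*}^\infty\frac{1-e^{-2z(r'-r^*)}}{2z}\,V_l(r')G(r')\,dr'.
\ee
Such a ray exists for every $z\notin(-\infty,0]$ if $\vartheta$ is
close to $\pi/2$. By dominated convergence, $G_+$ and $\delta$ tend to
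their Schwarzschild values, locally uniformly in $z$. Hurwitz's theorem
gives the convergence of the $z_q$.

In particular the integrand of eq.(\ref{rate}) converges for
$\omega\ne0$, and it remains to control small $\omega$, large $\omega$
and large $l$. The functions $\psi_\pm=2i\omega G_\pm/\delta$ are the
normalized scattering states of $-\partial_{r^*}^2+V_l$. The diagonal
of its heat kernel at time $s$ is
$(2\pi)^{-1}\sum_\pm\int_0^\infty e^{-s\omega^2}|\psi_\pm|^2d\omega$.
For all $l$ and small $H$ we have $V_l\ge V_*$, where $V_*\ge0$ is a
fixed nonzero smooth function with compact support. By the Feynman--Kac
formula the heat kernel is bounded by that for $V_*$. The Wronskian for
$V_*$ does not vanish at $z=0$, so its scattering states are
$O(\omega)$ on compact sets. Taking $s=\omega_0^{-2}$, we obtain for
any compact interval $I$ and all $\omega_0>0$
\be
\int_{-\omega_0}^{\omega_0}\|\psi_\pm\|_{L^2(I)}^2\,d\omega\le C\omega_0^3,
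\ee
uniformly in $l$ and $H$. If $I$ contains the radial support of $h$,
the integrand of eq.(\ref{rate}) is at most
\be
C\,\frac{1+|\omega|}{\omega^2}\,\|\psi_\pm\|_{L^2(I)}^2
\,\|\tilde h_{lm}(\omega)\|_{L^2(I)}^2 ,
\ee
and $\tilde h_{lm}$ decreases rapidly in $\omega$ and $l$. Summing over
dyadic intervals, we see that $|\omega|<\omega_0$ contributes
$O(\omega_0)$, and that large $|\omega|$ and large $l$ contribute
uniformly little. Hence $\mathcal N_H\to\mathcal N_0$. With (a) and (b)
this proves eq.(\ref{triple}) and completes the proof.

We have seen that the zero found in \cite{Yoon} is the memory of the
initial state. If that term were kept alone, the commutator
$[Q_T^*,Q_T]$ would also tend to zero, although it is independent of
$T$. The noise which restores the commutator drives the damped modes to
a stationary state, and this state carries the Hawking radiation.

Some limits of the result should be stated. The cutoff is a model, and
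it assumes that the new modes enter in the local vacuum. The sum in
eq.(\ref{sum}) includes very strongly damped modes which still depend
on the cutoff, and by (d) the cutoff cannot be removed term by term.
The Schwarzschild case is reached as an iterated limit, with constants
that are not uniform in $H$. The limiting rate is the continuous
spectrum of eq.(\ref{rate}), so the quantum role of the quasinormal
modes established here does not select a value of the Immirzi
parameter.

\end{document}
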